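\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ho}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\XX}{\mathfrak{X}_\beta(F_0)}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Transvections and generic cuspidal representations of $U(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Let $F/F_0$ be a quadratic extension of non-Archimedean local fields of odd
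  residue characteristic. We give a short proof of Nadimpalli's classification
  of the generic cuspidal representations of $U(2,1)(F/F_0)$, by evaluating
  semisimple characters on transvections. The original statement is incorrect
  for strata with an isotropic two dimensional eigenspace. We prove the correct
  statement in that case.
\end{abstract}
\maketitle

\section{Introduction}
Let $F/F_0$ be a quadratic extension of non-Archimedean local fields with odd
residue characteristic $p$. Let $(V,h)$ be a non-degenerate hermitian space of
dimension three over $F$, and let $G$ be its unitary group. An irreducible
smooth representation $\pi$ of $G$ is \emph{generic} if $\ho_U(\pi,\Psi)\neq0$
for some non-trivial character $\Psi$ of the unipotent radical $U$ of a Borel
subgroup. We are concerned with reading off the genericity of a cuspidal
representation from its inducing data.

For $F/F_0$ unramified of characteristic zero, this problem was treated by
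Murnaghan \cite{Mu} through local character expansions. DeBacker and Reeder
\cite{DR} treated very cuspidal representations of unramified groups. Blondel and
Stevens \cite{BS} studied ${\rm Sp}_4$ using the construction of cuspidal
representations in \cite{St05,St08}. Nadimpalli \cite{N} carried their method
over to $G$, assuming only that $p$ is odd. His proof goes through the possible
strata, lattice sequences and ramification types one at a time.

Let $\mathfrak{x}=[\Lambda,n,0,\beta]$ be a skew semisimple stratum in
$\End_F(V)$. It determines compact open subgroups $H^1\subseteq J^1\subseteq J$
of $G$ and a set $\Pi_\mathfrak{x}$ of cuspidal representations
$\ind_J^G(\kappa\otimes\tau)$. Here $\kappa$ is a $\beta$-extension and $\tau$ is
a cuspidal representation of $J/J^1$ (see Section \ref{sec:strata}). Let $\XX$ be
the set of rational Borel subgroups on whose unipotent radical the function
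$x\mapsto\psi(\tr\beta(x-1))$ is a character, where $\psi$ is the additive
character used in the construction. Let $q$ be the cardinality of the residue
field of $F_0$.

\begin{theorem}\label{thm:main}
  Let $\mathfrak{x}=[\Lambda,n,0,\beta]$ be a skew semisimple stratum with $n>0$
  and $\beta$ non-scalar.
  \begin{enumerate}
  \item If $\XX$ is empty, no representation in $\Pi_\mathfrak{x}$ is generic.
  \item If $\XX$ is non-empty and $\beta$ has no two dimensional eigenspace, all
    representations in $\Pi_\mathfrak{x}$ are generic.
  \item Suppose that $\beta$ has a two dimensional eigenspace $W$. Then $\XX$ is
    non-empty if and only if $W$ is isotropic. Suppose that it is, and let
    $\pi=\ind_J^G(\kappa\otimes\tau)$ belong to $\Pi_\mathfrak{x}$.
    \begin{enumerate}
    \item If $F/F_0$ is unramified, $\pi$ is generic if and only if
      $J^1\neq H^1$.
    \item If $F/F_0$ is ramified, then
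      $J/J^1\simeq\SL_2(\mathbb{F}_q)\times\{\pm1\}$, and $\pi$ is non-generic if
      and only if $\tau$ restricts to $\tau_\mathfrak{x}$ on
      $\SL_2(\mathbb{F}_q)$. Here $\tau_\mathfrak{x}$ is one of the two cuspidal
      representations of dimension $(q-1)/2$, and it depends only on
      $\mathfrak{x}$.
    \end{enumerate}
  \end{enumerate}
\end{theorem}

Parts (1) and (2) and the criterion for non-emptiness in (3) are as in
\cite[Theorem 1.0.1]{N}. That theorem makes two further assertions: that every
$\pi$ in (3) is non-generic, and that genericity is always constant on
$\Pi_\mathfrak{x}$. \emph{Both are false, so the theorem cannot be proved as it
is stated there.} Example \ref{ex} is an explicit counterexample to the first,
and (3b) contradicts both. By Theorem \ref{thm:main}, the first assertion holds
exactly when $W$ is anisotropic or $J^1=H^1$, and the second holds outside
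(3b). Scalar $\beta$ gives only twists of depth-zero representations. It is also
left out of the detailed statement \cite[Theorem 9.0.1]{N}; see Remark
\ref{rem:scalar}.

The proof uses the groups $Z_v$ of transvections along the isotropic vectors
$v\in V$. The representation $\ind_J^G\lambda$ is generic precisely when some
$J\cap Z_v$ fixes a non-zero vector of $\lambda$. We show that on every
$H^1\cap Z_v$ a semisimple character is given by the single number
$h(\beta v,v)$, and (2) follows at once. For (1), we show that if
$h(\beta v,v)$ is too small then a binomial series moves $v$ to a point of $\XX$.
Neither step needs a list of lattice sequences, a double coset decomposition or
an integral model of $\mathfrak{X}_\beta$. Neither distinguishes ramified from
unramified extensions.

Several ingredients come from earlier work. The use of Mackey's formula and of
the condition defining $\XX$ goes back to Bushnell and Henniart \cite{BH}.
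Restriction to long root groups is the non-genericity criterion of
\cite[\S1.2]{BS}, and the role of $Z_v$ for $U(3)$ goes back to Gelbart and
Piatetski-Shapiro \cite{GPS}. The nilpotency argument in Proposition
\ref{prop:theta} is a variant of \cite[Lemma 6.5]{BS}. The determinant argument
in Lemma \ref{lem:theta} and the norm argument in Lemma \ref{lem:A} follow
\cite{N}. Lemma \ref{lem:weil} is a form of the Schr\"odinger model of the Weil
representation (cf.\ \cite{Ge}). All of these steps are proved below, and no
result of \cite{N} or \cite{BS} is assumed.

Sections \ref{sec:prelim} and \ref{sec:strata} fix notation and state what we
use from Stevens's construction. Parts (2), (1) and (3) are proved in Sections
\ref{sec:gen}, \ref{sec:nongen} and \ref{sec:C} respectively. Section
\ref{sec:main} collects the results and makes the condition on $\XX$ explicit.

\section{Preliminaries}\label{sec:prelim}
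\subsection{}
Write $a\mapsto\bar a$ for the involution of $F/F_0$ and $\Nr$ for its norm. Fix
$\delta\in F^\times$ with $\bar\delta=-\delta$. Let
$\psi=\psi_0\circ\tr_{F/F_0}$, where $\psi_0$ is a character of $F_0$ of
conductor $\mathfrak{p}_{F_0}$. Thus $\psi$ is trivial on $\mathfrak{p}_F$ and
non-trivial on $\mathfrak{o}_{F_0}$.

Put $A=\End_F(V)$, and let $x\mapsto x^*$ be the adjoint for $h$, which is linear
in its first variable. For $x,y\in A$ put $\psi_x(y)=\psi(\tr x(y-1))$. For
$v,w\in V$, let $v\otimes w\in A$ be the map $u\mapsto h(u,w)v$. Then
$(v\otimes w)^*=w\otimes v$ and $\tr(x\cdot v\otimes w)=h(xv,w)$.

\subsection{}
Isotropic vectors are understood to be non-zero. The rational Borel subgroups of
$G$ are the stabilisers of the isotropic lines $Fv$. Let $U_v$ be the unipotent
radical of such a stabiliser. Its centre and its derived group are both equal to
\[
  Z_v=\{1+t\,v\otimes v: t\in\delta F_0\}.
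\]
If $\beta^*=-\beta$, then $h(\beta v,v)\in\delta F_0$ and
$\psi_\beta(1+t\,v\otimes v)=\psi(t\,h(\beta v,v))$. For $u,u'\in U_v$, the
product $(u-1)(u'-1)$ is a multiple of $v\otimes v$. It follows that $\psi_\beta$
is a character of $U_v$ if and only if $h(\beta v,v)=0$. We therefore identify
\[
  \XX=\{Fv: v\neq0,\ h(v,v)=h(\beta v,v)=0\}.
\]

\subsection{}
Let $J$ be a compact open subgroup of $G$, and let $\lambda$ be a representation
of $J$ such that $\pi=\ind_J^G\lambda$ is irreducible and cuspidal.

\begin{lemma}\label{lem:crit}
  We have $\lambda^{J\cap U_v}=0$ for every isotropic $v$. The representation
  $\pi$ is generic if and only if $\lambda^{J\cap Z_v}\neq0$ for some isotropic
  $v$.
\end{lemma}
\begin{proof}
  By Mackey's formula, $\ho_U(\pi,\Psi)\neq0$ if and only if
  $\ho_{J\cap U'}(\lambda,\Psi')\neq0$ for some $G$-conjugate $(U',\Psi')$ of
  $(U,\Psi)$. Taking $\Psi=1$, cuspidality gives the first claim. Characters of
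  $U_v$ are trivial on $Z_v$, so the condition for genericity is necessary.
  Conversely, if $\lambda^{J\cap Z_v}\neq0$, this space contains a character of
  the abelian group $(J\cap U_v)/(J\cap Z_v)$. That character is non-trivial by
  the first claim, and it extends to $U_v/Z_v$.
\end{proof}

\section{Strata and cuspidal representations}\label{sec:strata}
We refer to \cite[\S2]{St08} for the definition of a skew semisimple stratum. Fix
one, $\mathfrak{x}=[\Lambda,n,0,\beta]$, with $n>0$ and $\beta\notin F$. Then
$\beta^*=-\beta$, and there is an orthogonal splitting $V=\perp_i V_i$ of
$\Lambda$ with $F[\beta]=\bigoplus_i E_i$. Each $E_i\subseteq\End_F(V_i)$ is a
field whose multiplicative group normalises $\Lambda\cap V_i$.

\subsection{}
We normalise $\Lambda$ as usual, so that
$\Lambda(1-k)=\{v:h(v,\Lambda(k))\subseteq\mathfrak{p}_F\}$. Let $\nu$ denote the
valuations defined by $\Lambda$ on $V$, on $A$ and on $F\subset A$. For a
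subspace or lattice $S$ in $A$, write $S_{\geq k}$ and $S_{>k}$ for the sets of
its elements of valuation $\geq k$ and $>k$. We have $\nu(\tr x)\geq\nu(x)$. If
$\nu(x)\geq-k$, then $\psi_x$ is a character of $1+A_{>k/2}$.

Let $V'$ be a sum of some of the $V_i$. Self-duality of $\Lambda$ says that
\begin{equation}\label{eq:dual}
  \nu(h(w,v))\geq\nu(w)+\nu(v),
\end{equation}
and that for each non-zero $v\in V'$ equality holds for some non-zero $w\in V'$.
In particular $\nu(v\otimes w)=\nu(v)+\nu(w)$ for all $v,w\in V$. Moreover,
\begin{equation}\label{eq:aniso}
  \nu(h(v,v))=2\nu(v)\quad\text{for } v\in V',\ \text{if $V'$ is anisotropic.}
\end{equation}
Indeed, if this failed for $v$, take $w$ giving equality in \eqref{eq:dual}. The
Gram determinant of $v,w$ would lie in $-\Nr(h(w,v))(1+\mathfrak{p}_{F_0})$, so
$v$ and $w$ would span a hyperbolic plane.

\subsection{}\label{ss:types}
As in \cite{N}, the stratum has type {\bf(A)}, {\bf(B)}, {\bf(C)} or {\bf(D)}
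according as $F[\beta]$ is a cubic field, the sum of $F$ and a quadratic field,
$F^2$, or $F^3$. Type {\bf(C)} is the case of a two dimensional eigenspace.

Outside type {\bf(A)}, write $V=L\perp W$, where $L$ is a line among the $V_i$.
In type {\bf(D)}, choose $L$ so that the two eigenvalues on $W$ are as close as
possible. Let $\one_L$ and $\one_W$ be the projections, and regard $\End_F(W)$
and $\SL(W)$ as subsets of $A$ and $\SL(V)$. Put $s=\frac12\tr(\beta|_W)$ and
\[
  \alpha=\beta-s=b\one_L+\gamma,\qquad \gamma\in\End_F(W),\quad
  \gamma^2=d\one_W .
\]
Here $s,b\in\delta F_0$ and $d\in F_0$, and $\gamma=0$ exactly in type {\bf(C)}.
Put $r=-\nu(\alpha)$. Put $m=-\nu(\gamma)$ in types {\bf(B)} and {\bf(D)}, and
$m=0$ in type {\bf(C)}. Semisimplicity of the stratum gives $r\geq m>0$ in types
{\bf(B)} and {\bf(D)}, and $r>0$ in type {\bf(C)}.

In types {\bf(B)} and {\bf(D)}, the automorphism $\gamma\mapsto-\gamma$ of the
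algebra $F[\gamma]\subset\End_F(W)$ preserves $\nu$. As $p$ is odd, this gives
\begin{equation}\label{eq:orth}
  \nu(x\one_W+y\gamma)=\min\{\nu(x),\nu(y)-m\}\qquad(x,y\in F).
\end{equation}
In all three types we have
\begin{equation}\label{eq:res}
  \nu(b^2-d)=-2r.
\end{equation}
This is clear in type {\bf(C)}. In type {\bf(B)} it follows from \eqref{eq:orth},
since $b^2-d$ is the norm of $b\one_W+\gamma$. In type {\bf(D)}, let $\pm g$ be
the eigenvalues of $\gamma$. The choice of $L$ gives $\nu(b\pm g)\leq-m$, and
hence $\nu(b\pm g)=-r$.

We always decompose a vector as $v=l+w$ with $l\in L$ and $w\in W$. If $v$ is
isotropic, then $w\neq0$ and
\begin{equation}\label{eq:iso}
  h(w,w)=-h(l,l),\qquad h(\beta v,v)=h(\alpha v,v)=b\,h(l,l)+h(\gamma w,w).
\end{equation}
In type {\bf(C)}, it follows that $\XX$ is the set of isotropic lines of $W$.

\subsection{}
We recall the inductive definitions of \cite[\S3]{St05}; see also
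\cite[\S9]{SS}. Let $C$ be the centraliser of $\beta$ in $A$. Let
$k=-k_0(\beta,\Lambda)$ be the first level at which $[\Lambda,n,k,\beta]$ is not
semisimple. Choose an equivalent semisimple stratum $[\Lambda,n,k,\beta']$
compatible with the splitting, with $\beta'=0$ if $k=n$. One sets
\[
  \mathfrak{H}(\beta)=C_{\geq0}+\mathfrak{H}(\beta')_{>k/2},\qquad
  \mathfrak{J}(\beta)=C_{\geq0}+\mathfrak{J}(\beta')_{\geq k/2},\qquad
  \mathfrak{H}(0)=\mathfrak{J}(0)=A_{\geq0}.
\]
A semisimple character $\theta$ of $1+\mathfrak{H}(\beta)_{>0}$ has the following
two properties. On $1+C_{>0}$, it factors through the determinants of the simple
factors of $C$. On $1+\mathfrak{H}(\beta')_{>k/2}$, it is the product of
$\psi_{\beta-\beta'}$ and a semisimple character for $\beta'$, the latter being
trivial if $\beta'=0$. One puts $H^1=G\cap(1+\mathfrak{H}(\beta)_{>0})$,
$J=G\cap\mathfrak{J}(\beta)$ and $J^1=J\cap(1+A_{>0})$. A skew semisimple
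character is the restriction to $H^1$ of such a $\theta$, and we denote it by the
same letter.

In dimension three the centraliser grows at most twice during this induction. In
type {\bf(A)}, the degree of $F[\beta']$ is a proper divisor of $3$ by
\cite[(2.4.1)]{BK}, so $\beta'$ is a scalar. In this case we put $m=r=k$,
$\alpha=\beta-\beta'$ and $M=C$. In the other types, put
$M=\End_F(L)\oplus\End_F(W)$. The centraliser is then $C$ at levels below $m$. It
is $M$ at levels in $[m,r)$, where $\beta$ is equivalent to $s+b\one_L$. It is
$A$ from level $r$ on, where $\beta$ is equivalent to $s$. In all types,
therefore,
\begin{equation}\label{eq:groups}
  H^1=G\cap(1+C_{>0}+M_{>m/2}+A_{>r/2}),\qquad
  J=G\cap(C_{\geq0}+M_{\geq m/2}+A_{\geq r/2}),
\end{equation}
and the two properties of $\theta$ give
\begin{align}
  \theta&=\psi_\alpha\quad\text{on }\SL(V)\cap(1+A_{>r/2}),\label{eq:thV}\\
  \theta&=\psi_\gamma\quad\text{on }\SL(W)\cap(1+A_{>m/2})
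          \qquad\text{(types {\bf(B)}, {\bf(C)}, {\bf(D)})}.\label{eq:thW}
\end{align}
The scalars chosen at a level $k$ are determined only modulo $F_{\geq-k}$. This
does not affect these formulas, because $\nu(\tr y)>k$ whenever $\nu(y)>k/2$ and
$\det(1+y)=1$.

Outside type {\bf(A)}, the following holds for $v=l+w$ isotropic and
$t\in\delta F_0$:
\begin{equation}\label{eq:inH}
  \nu(t)+2\nu(l)\geq r\ \text{ and }\ \nu(t)+2\nu(w)>m/2
  \quad\Longrightarrow\quad 1+t\,v\otimes v\in H^1.
\end{equation}
Indeed, the two numbers on the left are the valuations of the diagonal blocks of
$t\,v\otimes v$, and their mean is the valuation of the off-diagonal blocks.

\subsection{}\label{ss:reps}
We use the following results of \cite{St05,St08}, with the correction made in
\cite{MS}. The group $J$ normalises $H^1$ and $\theta$. The pairing
$(x,y)\mapsto\theta([x,y])$ is non-degenerate on the abelian group $J^1/H^1$.
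There is a unique irreducible representation $\eta$ of $J^1$ containing $\theta$.
With $P_\beta=G\cap C_{\geq0}$, we have $J=P_\beta J^1$, and $J/J^1$ is the
reductive quotient of $P_\beta$.

The construction requires the parahoric subgroup of $G\cap C$ defined by
$\Lambda$ to be maximal, and we assume this. Let $\kappa$ be a $\beta$-extension
of $\eta$ to $J$. Then, for every irreducible cuspidal representation $\tau$ of
$J/J^1$, the representation
\[
  \pi=\ind_J^G\lambda,\qquad\lambda=\kappa\otimes\tau,
\]
is irreducible and cuspidal. The set $\Pi_\mathfrak{x}$ consists of these
representations, for all $\theta$, $\kappa$ and $\tau$. Note that $H^1$ acts on
$\lambda$ through $\theta$.

\begin{lemma}\label{lem:fix}
  If $K$ is a closed subgroup of $J^1$ and $\theta$ is trivial on $K\cap H^1$,
  then $\eta^K\neq0$.
\end{lemma}
\begin{proof}
  Extend $\theta$ to the character of $KH^1$ which is trivial on $K$. The
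  representation of $J^1$ induced from this character is a multiple of $\eta$.
  Now apply Frobenius reciprocity.
\end{proof}

\section{Generic cuspidal representations}\label{sec:gen}
\subsection{Semisimple characters on transvections}
\begin{lemma}\label{lem:theta}
  Suppose that $\mathfrak{x}$ is not of type {\bf(A)}. Let
  $x\in1+M_{>m/2}+A_{>r/2}$ satisfy $\det x=1$ and
  $\nu(\one_L(x-1)\one_L)>r/2$. Then $\theta(x)=\psi_\alpha(x)$.
\end{lemma}
\begin{proof}
  The element $x_W=\one_L+\one_Wx\one_W$ is congruent to $x$ modulo $A_{>r/2}$,
  so $\det x_W\in1+F_{>r/2}$. In a basis of $W$ splitting $\Lambda\cap W$, divide
  one column of $x_W$ by $\det x_W$. This gives $g\in\SL(W)\cap(1+A_{>m/2})$ such
  that $y=g^{-1}x$ lies in $\SL(V)\cap(1+A_{>r/2})$. Now $\psi_\gamma$ is a
  character of $1+A_{>m/2}$, and $\one_Ly=\one_Lx$. By \eqref{eq:thV} and
  \eqref{eq:thW},
  \[
    \theta(x)=\psi_\gamma(g)\,\psi_\gamma(y)\,\psi_{b\one_L}(y)
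    =\psi_\gamma(x)\,\psi_{b\one_L}(x)=\psi_\alpha(x).\qedhere
  \]
\end{proof}

\begin{proposition}\label{prop:theta}
  Let $v$ be any isotropic vector, and let $1+t\,v\otimes v\in H^1\cap Z_v$. Then
  \[
    \theta(1+t\,v\otimes v)=\psi(t\,h(\beta v,v)).
  \]
\end{proposition}
\begin{proof}
  Put $X=t\,v\otimes v$. Then $X^2=0$ and $\det(1+X)=1$, and the right hand side
  equals $\psi_\alpha(1+X)$.

  We first show that $X\in M_{>m/2}+A_{>r/2}$. In type {\bf(C)} this is
  \eqref{eq:groups}, since $C=M$ and $m=0$. In the other types $C=F[\beta]$, so
  $\nu(z^2)=2\nu(z)$ for $z\in C$. Write $X=z+y$ with $z\in C$ and
  $y\in M_{>m/2}+A_{>r/2}$. If $\nu(z)\leq m/2$, then $z^2=-zy-yz-y^2$ has
  valuation greater than $2\nu(z)$, which is impossible. So $z\in M_{>m/2}$.

  In type {\bf(A)} we have $m=r$, and \eqref{eq:thV} finishes the proof.
  Otherwise $2\nu(l)=\nu(h(l,l))=\nu(h(w,w))\geq2\nu(w)$. Hence
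  $\nu(t\,l\otimes l)\geq\nu(t\,l\otimes w)>r/2$, and Lemma \ref{lem:theta}
  applies.
\end{proof}

\subsection{Types (A), (B) and (D)}
\begin{proposition}\label{prop:gen}
  If $\mathfrak{x}$ is not of type {\bf(C)} and $\XX$ is non-empty, then every
  $\pi\in\Pi_\mathfrak{x}$ is generic.
\end{proposition}
\begin{proof}
  Let $Fv\in\XX$. The group $J/J^1$ embeds in $\prod_ik_{E_i}^\times$, where
  $k_{E_i}$ is the residue field of $E_i$, so its order is prime to $p$. Hence
  the pro-$p$ group $K=J\cap Z_v$ lies in $J^1$. By Proposition \ref{prop:theta},
  $\theta$ is trivial on $K\cap H^1$. Lemma \ref{lem:fix} gives $\lambda^K\neq0$,
  and Lemma \ref{lem:crit} applies.
\end{proof}

\begin{lemma}\label{lem:A}
  If $\mathfrak{x}$ is of type {\bf(A)}, then $\XX$ is non-empty.
\end{lemma}
\begin{proof}
  Let $E_0$ be the fixed field of $*$ in $E=F[\beta]$; it has degree three over
  $F_0$. If $a\in F_0^\times$ is of the form $zz^*$ with $z\in E$, then
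  $a^3=\Nr(\det z)$, so $a\in\Nr(F^\times)$. Since the norms from $E$ have index
  two in $E_0^\times$, it follows that every element of $E_0^\times$ is an
  $F_0$-multiple of some $zz^*$.

  Fix a non-zero $v\in V$. The two $F_0$-valued linear forms $u\mapsto h(uv,v)$
  and $u\mapsto h(\delta\beta uv,v)$ on $E_0$ have a common zero $u\neq0$. After
  scaling, $u=zz^*$. The line spanned by $zv$ then lies in $\XX$.
\end{proof}

\section{Non-generic cuspidal representations}\label{sec:nongen}
In this section $\XX$ is empty. By Lemma \ref{lem:A}, the stratum is not of type
{\bf(A)}. By \eqref{eq:iso}, $h(\alpha v,v)\neq0$ for every isotropic $v$.

\subsection{The basic inequality}
\begin{lemma}\label{lem:sqrt}
  For every isotropic $v$ we have
  $\nu(h(\alpha^2v,v))\geq\nu(h(\alpha v,v))-r$.
\end{lemma}
\begin{proof}
  Put $\ell(x)=h(xv,v)$, so that $\ell(1)=0$, and put
  $c=\tr\alpha-\ell(\alpha^2)/\ell(\alpha)\in\delta F_0$. If the inequality
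  fails, then $\nu(c)<-r$, so $\alpha/c$ is self-adjoint and has positive
  valuation. Since $p$ is odd, the binomial series
  \[
    g=(1-\alpha/c)^{-1/2}
  \]
  converges to an invertible self-adjoint element of $F[\alpha]$. By the
  Cayley--Hamilton theorem, $g^2=-c(\alpha-c)^{-1}$ is a scalar multiple of
  $\alpha^2+(c-\tr\alpha)\alpha+c'$ for some $c'\in F$. So $\ell(g^2)=0$, by the
  choice of $c$. As $\alpha g^2=c(g^2-1)$, we also have $\ell(\alpha g^2)=0$.
  These two equations say that the line spanned by $gv$ lies in $\XX$, a
  contradiction.
\end{proof}

\subsection{Non-genericity}
\begin{proposition}\label{prop:nongen}
  If $\XX$ is empty, then no $\pi\in\Pi_\mathfrak{x}$ is generic.
\end{proposition}
\begin{proof}
  Let $v=l+w$ be isotropic. Choose $t\in\delta F_0$ such that
  $t\,h(\alpha v,v)$ is a unit of $\mathfrak{o}_{F_0}$ on which $\psi$ is not
  $1$. We show that $1+t\,v\otimes v\in H^1$. By Proposition \ref{prop:theta},
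  this element then acts on $\lambda$ by a scalar other than $1$. Hence
  $\lambda^{J\cap Z_v}=0$ for all $v$, and Lemma \ref{lem:crit} applies.

  We have $\alpha^2=(b^2-d)\one_L+d$, so $h(\alpha^2v,v)=(b^2-d)h(l,l)$. Lemma
  \ref{lem:sqrt} and \eqref{eq:res} give $\nu(t\,h(l,l))\geq r$, that is,
  $\nu(t)+2\nu(l)\geq r$. By \eqref{eq:iso},
  \begin{equation}\label{eq:moments}
    \nu(t\,h(w,w))\geq r,\qquad\nu(t\,h(\gamma w,w))\geq0.
  \end{equation}
  By \eqref{eq:inH}, it remains to prove that $\nu(t)+2\nu(w)>m/2$.

  In type {\bf(C)} the plane $W$ is anisotropic, so $\nu(t)+2\nu(w)\geq r>0$ by
  \eqref{eq:aniso}. In the other two types, there is a non-zero $z\in F[\gamma]$
  with
  \[
    \nu(h(zw,w))=\nu(z)+2\nu(w).
  \]
  In type {\bf(B)} this is the case of equality in \eqref{eq:dual}, because
  $W=F[\gamma]w$. In type {\bf(D)}, take for $z$ a projection onto an eigenline
  with $\nu(zw)=\nu(w)$, and use \eqref{eq:aniso}. Write $z=x\one_W+y\gamma$. By
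  \eqref{eq:orth} and \eqref{eq:moments}, we have
  $\nu(t\,h(zw,w))\geq\nu(z)+m$. Hence $\nu(t)+2\nu(w)\geq m>m/2$.
\end{proof}

\section{Type (C) strata}\label{sec:C}
In this section $\mathfrak{x}$ has type {\bf(C)} and $W$ is isotropic. Thus
$C=M$, $\alpha=b\one_L$ and $\nu(b)=-r$.

\subsection{Inducing data}
Choose a basis $e,f$ of $W$ which splits $\Lambda\cap W$ and consists of
isotropic vectors with $h(e,f)=1$. By \eqref{eq:dual}, $\nu(e)+\nu(f)=0$. Put
\[
  K=J^1\cap U_e,\qquad
  N=J\cap Z_e=\{1+t\,e\otimes e:t\in\delta F_0,\ \nu(t)+2\nu(e)\geq0\}.
\]
The maximality assumed in \ref{ss:reps} has the following standard consequences.
The group $J/J^1$ is $U(1,1)(\mathbb{F}_q)\times U(1)(\mathbb{F}_q)$ if $F/F_0$
is unramified, and $\SL_2(\mathbb{F}_q)\times\{\pm1\}$ otherwise. The image
$\bar N$ of $N$ is a Sylow $p$-subgroup of $J/J^1$. In particular
$J\cap U_e=NK$, and there is $t_0\in\delta F_0$ with $\nu(t_0)+2\nu(e)=0$.
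Finally, by the Iwasawa decomposition of $U(W)$, the group $P_\beta$ is
transitive on the isotropic lines of $W$.

We also need the restrictions to $\bar N\simeq\mathbb{F}_q$ of the cuspidal
representations of $J/J^1$. None contains the trivial character. In the
unramified case each contains all the non-trivial characters, since the diagonal
torus permutes them transitively. For $\SL_2(\mathbb{F}_q)$, the non-trivial
characters fall into two square classes. The cuspidal representations of
dimension $q-1$ contain both classes. The two remaining ones have dimension
$(q-1)/2$; one of them consists of the first class and the other of the second
(see \cite[Chapter 15]{DM}).

For $l\in L$, put
\[
  u_e(l)=1+l\otimes e-e\otimes l-\tfrac12h(l,l)\,e\otimes e\in U_e,
\]
and define $u_f(l)\in U_f$ in the same way. By \eqref{eq:groups}, $u_f(l)$ lies
in $J^1$ if and only if $l$ belongs to
\[
  \mathcal{L}=\{l\in L:\nu(l)\geq\nu(e)+r/2\}.
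\]
It lies in $H^1$ if and only if $l$ belongs to the lattice $\mathcal{L}^+$
defined by the strict inequality. The same holds with $e$ and $f$ exchanged.

\subsection{Reduction to one root group}
\begin{lemma}\label{lem:red}
  The representation $\pi$ is generic if and only if $\lambda^N\neq0$.
\end{lemma}
\begin{proof}
  Suppose that $\lambda^{J\cap Z_v}\neq0$, with $v=l+w$ isotropic. By Lemma
  \ref{lem:crit}, it is enough to show that $Fv$ is $J$-conjugate to $Fe$.

  We claim that $\nu(l)\geq\nu(w)+r/2$. If not, choose $t\in\delta F_0$ such that
  $t\,b\,h(l,l)$ is a unit on which $\psi$ is not $1$. Then $\nu(t)+2\nu(l)=r$
  and $\nu(t)+2\nu(w)>0$. By \eqref{eq:inH} and Proposition \ref{prop:theta},
  $\theta$ is non-trivial on $H^1\cap Z_v$, a contradiction.

  After scaling $v$, and exchanging the roles of $e$ and $f$ if necessary, we
  have $w\in e+Ff$ and $\nu(w)=\nu(e)$. By the claim $u_f(-l)\in J^1$, and this
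  element carries $v$ into $W$. Now use the transitivity of $P_\beta$.
\end{proof}

\subsection{The restriction of $\kappa$ to $N$}
For $l\in\mathcal{L}$, define a character of $\bar N$ by
\[
  \chi_l(1+t\,e\otimes e)=\psi(t\,b\,h(l,l)).
\]
As $\nu(t_0\,b\,h(l,l))=2\nu(l)-2\nu(e)-r$, this character is trivial exactly
when $l\in\mathcal{L}^+$.

\begin{lemma}\label{lem:weil}
  We have $[J^1:H^1]=[\mathcal{L}:\mathcal{L}^+]^2$ and
  $\kappa|_N\simeq\bigoplus_{l\in\mathcal{L}/\mathcal{L}^+}\chi_l$.
\end{lemma}
\begin{proof}
  By \eqref{eq:groups}, the map $x\mapsto\one_Wx\one_L$ is a homomorphism from
  $J^1$ to $\ho_F(L,W)_{\geq r/2}/\ho_F(L,W)_{>r/2}$. Its kernel is $H^1$,
  because $x^*x=1$ forces the two off-diagonal blocks of $x$ to have the same
  valuation. It sends $u_e(l)$ to $-e\otimes l$ and $u_f(l)$ to $-f\otimes l$.
  Hence $J^1/H^1$ is the direct sum of the images of $K$ and of $J^1\cap U_f$,
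  and the second image is $\mathcal{L}/\mathcal{L}^+$.

  Elements of $U_e$ and $U_f$ have $L$-block equal to $1$. By Lemma
  \ref{lem:theta}, $\theta$ is therefore trivial on $H^1\cap U_e$ and on
  $H^1\cap U_f$. So the two images are totally isotropic for $\theta([\,,\,])$,
  and they are in perfect duality. This gives the index.

  By Lemma \ref{lem:fix}, there is a non-zero $\xi\in\eta^K$. The vectors
  $\xi_l=u_f(l)^{-1}\xi$, for $l$ in a set of representatives of
  $\mathcal{L}/\mathcal{L}^+$, are eigenvectors of $K$ for distinct characters.
  Their span is stable under $J^1$, so they form a basis of $\eta$ and
  $\eta^K=\mathbb{C}\xi$. Since $N$ commutes with $K$, it acts on $\xi$ through a
  character $\chi$ of $\bar N$. If $\chi$ were non-trivial, we could choose a
  cuspidal $\tau'$ containing $\chi^{-1}$. Then $\kappa\otimes\tau'$ would have a
  non-zero vector fixed by $NK=J\cap U_e$, contrary to Lemma \ref{lem:crit}. So
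  $NK$ fixes $\xi$.

  Now let $z=1+t\,e\otimes e\in N$ and $l\in\mathcal{L}$. Then
  \[
    z':=u_f(l)\,z\,u_f(l)^{-1}=1+t\,v\otimes v,\qquad v=e+l-\tfrac12h(l,l)f,
  \]
  while
  \[
    y:=z\,u_e(tl)=1+t\,(e\otimes e+l\otimes e+e\otimes l)
    +\tfrac12t^2h(l,l)\,e\otimes e
  \]
  lies in $NK$. We have $\nu(t)+2\nu(e)\geq0$, $\nu(l)\geq\nu(e)+r/2$ and
  $\nu(h(l,l)f)\geq\nu(e)+r$. Hence $D=z'-y$ lies in $A_{\geq r}$, and its
  $L$-block is $t\,l\otimes l$. Also $\one_Ly^{-1}\equiv\one_L$ modulo
  $A_{\geq r/2}$. By \eqref{eq:thV},
  \[
    \theta(y^{-1}z')=\psi(b\tr(\one_Ly^{-1}D))=\psi(b\tr(\one_LD))=\chi_l(z).
  \]
  Thus $z'\xi=\chi_l(z)\xi$, that is, $z\xi_l=\chi_l(z)\xi_l$.
\end{proof}

\subsection{Genericity}
\begin{proposition}\label{prop:C}
  Statements {\rm(3a)} and {\rm(3b)} of Theorem \ref{thm:main} hold.
\end{proposition}
\begin{proof}
  By Lemmas \ref{lem:red} and \ref{lem:weil}, $\pi$ is generic if and only if
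  $\tau$ contains $\chi_l^{-1}$ for some $l\in\mathcal{L}$. Such an $l$ cannot
  lie in $\mathcal{L}^+$, because $\tau$ is cuspidal.

  If $F/F_0$ is unramified, $\tau$ contains every non-trivial character of
  $\bar N$. The condition is then $\mathcal{L}\neq\mathcal{L}^+$, that is,
  $J^1\neq H^1$.

  If $F/F_0$ is ramified, $2\nu(l)=\nu(h(l,l))$ takes every value in
  $\nu(F_0^\times)$ as $l$ runs through $L$. One such value is
  $-\nu(t_0b)=2\nu(e)+r$, so $\mathcal{L}\neq\mathcal{L}^+$. The norms of units
  of $F$ reduce to the squares in $\mathbb{F}_q^\times$. So the characters
  $\chi_l^{-1}$, for $l\in\mathcal{L}\smallsetminus\mathcal{L}^+$, make up one
  square class. Exactly one cuspidal representation $\tau_\mathfrak{x}$ of
  $\SL_2(\mathbb{F}_q)$ avoids this class, and it has dimension $(q-1)/2$.
\end{proof}

\begin{example}\label{ex}
  Let $F/F_0$ be unramified, let $\varpi$ be a uniformizer of $F_0$, and take
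  $\delta$ to be a unit. Let $L=Fe_0$ with $h(e_0,e_0)=1$, and let $\Lambda$ have
  period $2$ with
  \[
    \Lambda(-1)=\Lambda(0)=\mathfrak{o}_Fe\oplus\mathfrak{o}_Fe_0\oplus
    \mathfrak{o}_Ff.
  \]
  Take $\beta=\delta\varpi^{-2}\one_L$, so that $n=r=4$. Then
  $\varpi e_0\in\mathcal{L}\smallsetminus\mathcal{L}^+$, and every member of
  $\Pi_\mathfrak{x}$ is generic. This contradicts the last assertion of
  \cite[Theorem 1.0.1]{N}. The step of the proof there which fails is
  \cite[Lemma 6.3.3]{N}. It asserts that $\lambda^N=0$, and it overlooks the
  non-trivial characters $\chi_l$ occurring in $\kappa$.
\end{example}

\section{Main theorem}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
  Part (1) is Proposition \ref{prop:nongen}, and part (2) is Proposition
  \ref{prop:gen}. The description of $\XX$ in (3) was obtained from
  \eqref{eq:iso}. The rest of (3) is Proposition \ref{prop:C}.
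\end{proof}

We finish with the explicit form of the classification.

\begin{theorem}\label{thm:explicit}
  Keep the notation of \ref{ss:types}, and let $\pi\in\Pi_\mathfrak{x}$.
  \begin{enumerate}
  \item[\rm(A)] In type {\bf(A)}, $\pi$ is generic.
  \item[\rm(B)] In type {\bf(B)}, $\pi$ is generic if and only if
    $(b^2-d)\det(W,h)\in\Nr(F^\times)$.
  \item[\rm(C)] In type {\bf(C)}, $\pi$ is non-generic if $W$ is anisotropic.
    Otherwise {\rm(3a)} or {\rm(3b)} of Theorem \ref{thm:main} applies.
  \item[\rm(D)] In type {\bf(D)}, let $v_1,v_2,v_3$ be eigenvectors of $\beta$
    for its three eigenvalues $\beta_1,\beta_2,\beta_3$. Then $\pi$ is generic if
    and only if the three elements $\delta(\beta_j-\beta_k)h(v_i,v_i)$, for
    $(i,j,k)$ a cyclic permutation of $(1,2,3)$, have the same class in
    $F_0^\times/\Nr(F^\times)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Theorem \ref{thm:main} and Lemma \ref{lem:A}, it remains to decide when
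  $\XX$ is non-empty in types {\bf(B)} and {\bf(D)}.

  In type {\bf(B)}, consider the hermitian form
  $h'(w,w')=\delta\,h((\gamma-b)w,w')$ on $W$. Its determinant is
  $\delta^2(b^2-d)\det(W,h)$, so the stated condition says that $h'$ is
  isotropic. This is necessary by \eqref{eq:iso}. Conversely, let $w\neq0$
  satisfy $h'(w,w)=0$. Then $h(w,w)\neq0$, since otherwise $w$ would be
  orthogonal to $Fw+F\gamma w=W$. The quadratic extensions $F$ and $F_0[\gamma]$
  of $F_0$ are not isomorphic, so their norm groups together generate
  $F_0^\times$. Hence every element of $F_0^\times$ is of the form $zz^*$ with
  $z\in F[\gamma]$. Fix a non-zero $l\in L$. Replacing $w$ by a suitable $zw$, we
  keep $h'(w,w)=0$ and arrange that $h(w,w)=-h(l,l)$. Then $F(l+w)\in\XX$.

  In type {\bf(D)}, write $v=\sum a_iv_i$ and $x_i=\Nr(a_i)h(v_i,v_i)$. The
  equations of $\XX$ become $\sum x_i=\sum\beta_ix_i=0$. Their solutions in
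  $F_0^3$ are the multiples of the vector $(\delta(\beta_j-\beta_k))_i$, and the
  condition follows.
\end{proof}

\begin{remark}
  In type {\bf(B)}, suppose that $F_0[\delta\gamma]/F_0$ is ramified. This is
  automatic when $F/F_0$ is unramified. Then $\nu(b)\neq\nu(\gamma)$ and
  $d\notin\Nr(F^\times)$, while $-b^2=\Nr(b)$. So the condition in (B) says that
  $W$ is isotropic if $\nu(b)<\nu(\gamma)$, and that $W$ is anisotropic if
  $\nu(\gamma)<\nu(b)$. This is the form given in \cite[Theorem 9.0.1]{N}. When
  $F/F_0$ is ramified, $F_0[\delta\gamma]/F_0$ can also be unramified. That
  possibility is not considered in \cite[\S5.3]{N}, and Theorem
  \ref{thm:explicit} covers it.
\end{remark}

\begin{remark}\label{rem:scalar}
  If $\beta$ is a scalar, the members of $\Pi_\mathfrak{x}$ are twists, by
  characters of $G$, of depth-zero cuspidal representations $\ind_J^G\tau$, and
  $\XX$ contains every isotropic line. By Lemma \ref{lem:crit}, such a
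  representation is generic if and only if $\tau^{J\cap Z_v}\neq0$ for some
  isotropic $v$. This is a condition on the finite group $J/J^1$; compare
  \cite[\S8]{N}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BS} C.~Blondel and S.~Stevens, \emph{Genericity of supercuspidal
    representations of $p$-adic ${\rm Sp}_4$}, Compos. Math. 145 (2009),
  213--246.
\bibitem{BH} C.~J. Bushnell and G.~Henniart, \emph{Supercuspidal representations
    of ${\rm GL}_n$: explicit Whittaker functions}, J. Algebra 209 (1998),
  270--287.
\bibitem{BK} C.~J. Bushnell and P.~C. Kutzko, \emph{The admissible dual of
    ${\rm GL}(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, Princeton
  University Press, 1993.
\bibitem{DR} S.~DeBacker and M.~Reeder, \emph{On some generic very cuspidal
    representations}, Compos. Math. 146 (2010), 1029--1055.
\bibitem{DM} F.~Digne and J.~Michel, \emph{Representations of finite groups of
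    Lie type}, London Math. Soc. Stud. Texts 21, Cambridge University Press,
  1991.
\bibitem{GPS} S.~Gelbart and I.~Piatetski-Shapiro, \emph{Automorphic forms and
    $L$-functions for the unitary group}, in: Lie group representations II,
  Lecture Notes in Math. 1041, Springer, 1984, 141--184.
\bibitem{Ge} P.~G\'erardin, \emph{Weil representations associated to finite
    fields}, J. Algebra 46 (1977), 54--101.
\bibitem{MS} M.~Miyauchi and S.~Stevens, \emph{Semisimple types for $p$-adic
    classical groups}, Math. Ann. 358 (2014), 257--288.
\bibitem{Mu} F.~Murnaghan, \emph{Local character expansions for supercuspidal
    representations of $U(3)$}, Canad. J. Math. 47 (1995), 606--640.
\bibitem{N} S.~Nadimpalli, \emph{Generic cuspidal representations of $U(2,1)$},
  arXiv:1904.05693 (2019).
\bibitem{SS} D.~Skodlerack and S.~Stevens, \emph{Intertwining semisimple
    characters for $p$-adic classical groups}, Nagoya Math. J. 238 (2020),
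  137--205.
\bibitem{St05} S.~Stevens, \emph{Semisimple characters for $p$-adic classical
    groups}, Duke Math. J. 127 (2005), 123--173.
\bibitem{St08} S.~Stevens, \emph{The supercuspidal representations of $p$-adic
    classical groups}, Invent. Math. 172 (2008), 289--352.
\end{thebibliography}
\end{document}
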